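# THE CONFINING GAMBIER MAPPINGS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all the systems of two homographic mappings in cascade whose movable singularities are confined, with finitely many in progress at any time. The coupling may have any degree, and the singularities any length and multiplicity. Every such system comes from a rational interpolation problem whose nodes are renewed as time advances, and its general solution is a ratio of determinants. For the Gambier mapping this solves the confinement conditions in closed form for every number $N$ of steps. The same determinants, with merged nodes, solve the resonance condition of the continuous Gambier equation for every $n$. We also obtain the exact degrees of the iterates and new singularity patterns of varying length.

## 1. Introduction.

When Gambier completed the list of second order equations without movable critical points [1], one of his entries was really an infinite family. It can be written as two Riccati equations in cascade:
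$$y'=-y^2+by+c,\qquad x'=ax^2+nyx+\sigma .\tag{1.1}$$
The Painlevé property forces $n$ to be an integer. It also imposes a differential relation on the coefficients, the resonance condition, whose order increases with $|n|$. Gambier dealt with this condition through a recursion from $n$ to $n+2$.

Grammaticos and Ramani [2] proposed the discrete counterpart
$$\bar y=\frac{by+c}{y+1},\qquad \bar x=\frac{dxy+\sigma}{1-ax},\tag{1.2}$$
where $x=x_m$ and $\bar x=x_{m+1}$, and studied it by singularity confinement [3]. They found that confinement can occur after any number $N$ of steps, subject to two conditions, which they worked out for $|N|\le3$. With Lafortune they then treated the general coupling linear in $y$ [4], again obtaining the conditions case by case and leaving aside a complete study of the nongeneric couplings. The work closest to ours is [5], where Schlesinger transformations produce confining mappings with $N+1$ or $N+2$ steps from one with $N$ steps. That construction proceeds one value of $N$ at a time and does not provide a classification. Degree growth, which is generically linear, was studied in [6,7], and [7] also introduced couplings polynomial in $y$. Algebro-geometric treatments of degree growth that cover linearisable mappings can be found in [8,9,10].

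Our aim is to solve the confinement problem completely. We begin with the continuous equation, where the mechanism is easiest to see (Result 1). We then classify the confining cascades with arbitrary polynomial coupling (Result 2) and deduce the coefficients and the general solution of (1.2) for all $N$ (Result 3).

The tools are classical: the interpolation determinants of Cauchy and Jacobi [11], their description by polynomial matrices [12], and Birkhoff's factorisation [13]. Padé interpolation has been used before to construct Painlevé and Toda equations [14,15]. What we show here is that it produces the confining Gambier systems, and all of them.

## 2. The continuous Gambier equation in closed form.

We take $n\ge1$, since $x\to-1/x$ changes the sign of $n$, and we let $\sigma$ be a function. Let $u_1,u_2$ be independent solutions of $u''=bu'+cu$, with $u_1\neq0$ near the point considered, and take $s=u_2/u_1$ as independent variable. Then $y=u_1'/u_1+s'/(s-t)$, where $t$ is the integration constant, and the second equation of (1.1) takes the form
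$$\frac{dx}{ds}=\alpha(s)x^2+\Big(\frac{n}{s-t}+\gamma(s)\Big)x+\beta(s).\tag{2.1}$$
Conversely, every equation (2.1) is a Gambier system, with $y=1/(s-t)+\gamma/n$. A rescaling of $x$ by a function of $s$ changes $\gamma$ at will.

We now introduce the determinants that will serve throughout. Fix an integer $e\ge0$ and order the monomials in two variables $t,\xi$ as
$$1,t,\dots,t^{e-1};\quad t^e,\ \xi;\quad t^{e+1},\ \xi t;\quad t^{e+2},\ \xi t^2;\ \dots\tag{2.2}$$
Let $V_r$ be the span of the first $r$ of them. If $N=k+l$ with $k\ge0$ and $l=k+e$, then $V_N$ consists of the expressions $P(t)\xi+Q(t)$ with $\deg P<k$ and $\deg Q<l$. The next two monomials are $t^l$ and $\xi t^k$. For expressions linear in $\xi$ the bracket $\{f,g\}=f\,\partial_\xi g-g\,\partial_\xi f$ depends on $t$ alone, and Cramer's rule reads
$$\{f,g\}\,\tilde f=\{\tilde f,g\}\,f+\{f,\tilde f\}\,g .\tag{2.3}$$

A point $(\theta,w)$ defines the linear form $P\xi+Q\mapsto P(\theta)w+Q(\theta)$, or $P(\theta)$ if $w=\infty$. We also need merged points. Take a germ of curve $\xi=u(t)/v(t)$ at $t=\theta$, where $u,v$ are holomorphic and do not both vanish at $\theta$. Its truncations modulo $(t-\theta)^i$, for $i=1,\dots,\nu$, count as a chain of $\nu$ points over $\theta$. The corresponding linear forms are the first $\nu$ Taylor coefficients of $Pu+Qv$.

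A *cluster* $Z$ is a finite union of such chains over distinct values of $\theta$. For any set $S$ of points, $\pi_S(t)$ is the product of the factors $t-\theta$, one for each point. If $f$ and $g$ vanish on $Z$, that is, are annihilated by its linear forms, then $\pi_Z$ divides $\{f,g\}$.

We write $[\rho_1,\dots,\rho_r]$ for the determinant of the values of $r$ linear forms on the first $r$ monomials. Inside the square brackets a point or a cluster stands for its forms, and $*$ stands for evaluation at $(t,\xi)$. The empty determinant is 1. A cluster is *regular* if it has $N=k+l$ points, with $k,l$ as above, and $[Z]\ne0$.

For a regular cluster there are unique $f_1\in t^l+V_N$ and $f_2\in\xi t^k+V_N$ vanishing on $Z$. They form a basis of the elements of $V_{N+2}$ that vanish on $Z$. We put
$$x_Z=\frac{f_2}{f_1},\qquad \begin{pmatrix}f_2\\ f_1\end{pmatrix}=G_Z(t)\begin{pmatrix}\xi\\1\end{pmatrix}.\tag{2.4}$$
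By Cramer's rule $x_Z$ is a ratio of two determinants of order $N+1$. Since $G_Z\,\mathrm{diag}(t^{-k},t^{-l})\to I$ at infinity, $\det G_Z=\{f_1,f_2\}$ is monic of degree $N$, and so equals $\pi_Z$. Column operations give $[Z,\rho,*]=[Z]\,(\rho(f_1)f_2-\rho(f_2)f_1)$ for any form $\rho$. Hence, for every $g\in V_{N+2}$ vanishing on $Z$,
$$\{g,[Z,\rho,*]\}=[Z]\,\rho(g)\,\pi_Z .\tag{2.5}$$
This identity also holds when $[Z]=0$. In that case a combination of the forms of $Z$ vanishes on $V_N$. If it vanishes on $V_{N+2}$ as well, then $[Z,\rho,*]=0$. If not, the coefficients of $(t^l,\xi t^k)$ in $g$ and in $[Z,\rho,*]$ are proportional, so the bracket is a multiple of $\pi_Z$ of degree less than $N$, hence zero.

The matrices $G_Z$ can be recognised as follows.

(R) *Let $G(t)$ be a polynomial matrix with coprime entries, such that $G\,\mathrm{diag}(t^{-k},t^{-l})$ tends to an invertible matrix $C$ at infinity, with $l-k=e$. Then $G=CG_Z$ for a regular cluster $Z$.*

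Indeed, at a zero $\theta$ of $\det G$ of order $\nu$, some row $(P,Q)$ of $G$ is nonzero. Both rows, read as expressions linear in $\xi$, vanish on the chain of length $\nu$ given by $(u,v)=(-Q,P)$, and on no other chain of that length over $\theta$. These chains form a cluster $Z$ of $N=k+l$ points. If $f\in V_N$ vanishes on $Z$, its brackets with the two rows are multiples of $\pi_Z$ of degree less than $N$. They vanish, so $f=0$. Thus $Z$ is regular, and the rows of $C^{-1}G$ are $f_2$ and $f_1$.

We return to (2.1). Choose a function $w$, put $h=t-s$, and let $\rho_i(f)$ be the coefficient of $h^i$ in the expansion of $f(t,w(t))$ at $t=s$. With primes now denoting $d/ds$, we have $\rho_i'=(i+1)\rho_{i+1}$. Define
$$W_r=[\rho_0,\dots,\rho_{r-1}],\qquad H=[\rho_0,\dots,\rho_{n-2},*],\qquad E=hH,\qquad F=[\rho_0,\dots,\rho_n,*].$$
Up to a numerical factor, $W_r$ is the Wronskian of the first $r$ monomials along the curve $\xi=w(t)$. We take $e\le n$ with $e\equiv n \pmod 2$ and assume $W_n\not\equiv0$. When $e=n$ we set $W_{n-2}=0$.

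Both $E$ and $F$ vanish on the cluster $Z_s=(\rho_0,\dots,\rho_{n-1})$. We have $\rho_n(E)=W_n$, $\rho_{n+1}(E)=W_n'/n$, $\rho_{n+1}(F)=W_{n+2}$ and $F'=(n+1)[Z_s,\rho_{n+1},*]$. Then (2.5) gives
$$\{E,F\}=W_n^2h^n,\qquad \{E,F'\}=\tfrac{n+1}{n}W_nW_n'h^n,\qquad \{F,F'\}=(n+1)W_nW_{n+2}h^n .$$
The same identity for the cluster $(\rho_0,\dots,\rho_{n-3})$ gives
$$\{E,E'\}=h^2\{H,H'\}=(n-1)W_{n-2}W_nh^n .$$
(For $e=n$, $H$ does not contain $\xi$ and both sides vanish.) Finally $\{E',F\}=\{E,F\}'-\{E,F'\}$. Substituting into (2.3) we obtain
$$E'=\Big(\frac n{s-t}+\frac{n-1}{n}\frac{W_n'}{W_n}\Big)E+(n-1)\frac{W_{n-2}}{W_n}F,\qquad F'=\frac{n+1}{n}\frac{W_n'}{W_n}F-(n+1)\frac{W_{n+2}}{W_n}E .$$
Thus $x=E/F$, with integration constants $t$ and $\xi$, is the general solution of
$$x'=(n+1)\frac{W_{n+2}}{W_n}\,x^2+\Big(\frac n{s-t}-\frac2n\frac{W_n'}{W_n}\Big)x+(n-1)\frac{W_{n-2}}{W_n}.\tag{2.6}$$
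Its movable singularities are poles.

Conversely, suppose that (2.1) has no movable branch points, and scale $\gamma$ to zero. Put $x=\psi_1/\psi_2$ with
$$\psi_1'=\frac{n}{s-t}\psi_1+\beta\psi_2,\qquad \psi_2'=-\alpha\psi_1 .$$
The exponents at $s=t$ are $n$ and $0$, and by assumption there is no logarithm. Take the point considered to be $s=0$. The Frobenius series, with the free coefficient set to zero, give a fundamental matrix $\Psi(s,t)$ holomorphic for $|s|,|t|<R$, if $R$ is small. Its columns are
$$(s-t)^n\big((1,0)^T+O(s-t)\big)\qquad\text{and}\qquad(0,1)^T+O(s-t),$$
and $\det\Psi=(s-t)^n$.

Fix $0<r<R$. For $|s|<r<|t|\le\infty$ the linear system is nonsingular, so the fundamental matrix $\Phi$ with $\Phi(0,t)=I$ is holomorphic and invertible there. Birkhoff's theorem [13] states that a matrix holomorphic and invertible for $r<|t|<R$ can be written as $C_-\,\mathrm{diag}(t^k,t^l)\,C_+^{-1}$. Here $k\le l$ are integers, $C_+$ is holomorphic and invertible for $|t|<R$, and $C_-$ is so for $r<|t|\le\infty$. Applying this to $\Psi(0,t)$, we see that
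$$G=\Psi\,C_+=\Phi\,C_-\,\mathrm{diag}(t^k,t^l)$$
is entire in $t$ and of polynomial growth, hence polynomial. Its determinant vanishes only at $t=s$, to order $n$, and $G$ is not zero there. So $k+l=n$, and (R) applies with $e=l-k$.

Put $(u,v)^T=C_+^{-1}(1,0)^T$ and $w=u/v$. Since $G\,(u,v)^T$ is the first column of $\Psi$, the cluster given by (R) is the chain $Z_s$ on the curve $\xi=w(t)$, which does not depend on $s$. This cluster is regular, so $v\not\equiv0$ (otherwise $1\in V_n$ would vanish on it) and $W_n\not\equiv 0$.

The second row of $G$ vanishes to order $n+1$ along the curve. Since $E,F$ is a basis and $\rho_n(E)\neq0$, this row is proportional to $F$. The first row of $\Psi(s,s)$ is zero, so the first row of $G$ is $h$ times an element of $V_n$ annihilated by $\rho_0,\dots,\rho_{n-2}$. It is therefore proportional to $E$. We have proved the following.

**Result 1.** *Equation (2.1) has the Painlevé property if and only if, locally and up to a rescaling of $x$, it is equation (2.6) for some $e\in\{n,n-2,\dots\}$, $e\geq 0$, and some meromorphic $w$ with $W_n\not\equiv0$. Its general solution is then $x=E/F$.*

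Let us compare with the conditions listed in [2]. For $n=2$ and $e=0$, the variable $X=w'x$ satisfies $X'=\frac12S(w)X^2+2X/(s-t)+1$, where $S$ is the Schwarzian derivative. Thus $b=0$, as required. For $n=3$ and $e=1$ we have $W_1=1$, $W_3=w''/2$ and $W_5=W_3W_3''/12-W_3'^2/9$. Scaling $\sigma$ to 1 gives $a=8W_5/W_3^2$, $b=2g$ and $c=g'-g^2$, where $g=W_3'/(9W_3)$. The condition $2b^2-b'-c+a/2=0$ is then satisfied identically.

## 3. The confining cascades of two homographic mappings.

Let $y$ obey any nondegenerate homographic mapping, and let $x_{m+1}$ be a homographic function of $x_m$ whose coefficients are polynomials of any degree in $y_m$. The dependence on $m\in\mathbb Z$ is arbitrary. As remarked in [5], the first mapping can be trivialised: each $y_m$ is a homographic function of a constant $t$. The system becomes
$$x_{m+1}=A_m(t)\cdot x_m ,\tag{3.1}$$
where $A_m$ is a polynomial matrix with coprime entries and $\det A_m\not\equiv0$, acting as a homography. Only countably many values of $t$ make one of these homographies degenerate, and we choose $t$ so that $\infty$ is not among them. The leading coefficient of each $A_m$ is then invertible.

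For $m<m'$, let $M_{m',m}$ be the product $A_{m'-1}\cdots A_m$ divided by the greatest common divisor of its entries. If we put $t=\theta+\epsilon$ and let $\epsilon\to0$, then $x_{m'}$ retains the memory of $x_m$ exactly when $M_{m',m}(\theta)$ is invertible. This lets us state the notions of [2] precisely.

A value $\theta$ is *singular* at step $m$ if $\det A_m(\theta)=0$. It is *fixed* if this happens at infinitely many steps, as for the periodic singularities of [2], and *movable* otherwise. A movable value whose first singular step is $m_\theta$ is *open* at time $m>m_\theta$ if $M_{m,m_\theta}(\theta)$ is not invertible. It is *confined* if it is not open after its last singular step.

We call the cascade *confining* if all its movable values are confined and only finitely many are open at any given time. The second requirement is automatic when the patterns have bounded length, as in [2,4,5]. Nothing is required of the fixed values.

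We first compute the homography that takes $x_Z$ to $x_{Z'}$, for two regular clusters with the same $e$. Put $h=t-\theta$ and let the part of $Z$ over $\theta$ be a chain of length $\nu\ge0$ with germ $(u,v)$. Let $U$ be a matrix, holomorphic and invertible at $\theta$, with first column $(u,v)^T$. Then $G_ZU=K\,\mathrm{diag}(h^\nu,1)$ with $K$ holomorphic, and $K(\theta)$ is invertible because $\det G_Z=\pi_Z$. With the same notation for $Z'$, and with $U'^{-1}U=(r_{ij})$, we find
$$G_{Z'}G_Z^{-1}=K'\begin{pmatrix}r_{11}h^{\nu'-\nu}&r_{12}h^{\nu'}\\ r_{21}h^{-\nu}&r_{22}\end{pmatrix}K^{-1}.$$
The order of $r_{21}$ is that of $u'v-uv'$, so the two chains have $j=\min(\nu,\nu',\operatorname{ord}r_{21})$ points in common. Moreover $r_{11}$ and $r_{22}$ are nonzero at $\theta$ whenever $r_{21}$ vanishes there. The lowest order among the four entries is therefore exactly $j-\nu$.

It follows that
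$$B_{Z',Z}=\pi_{Z\setminus Z'}\,G_{Z'}G_Z^{-1}\tag{3.2}$$
is polynomial with coprime entries. From $\det G_Z=\pi_Z$ and the behaviour of $G_Z$ at infinity we obtain
$$\det B_{Z',Z}=\pi_{Z\triangle Z'},\qquad B_{Z',Z}=t^{|Z\triangle Z'|/2}\,I+\text{lower powers},\tag{3.3}$$
where $\triangle$ is the symmetric difference.

Now take any sequence $Z_m$ of regular clusters and any constant invertible matrices $C_m$, and put
$$x_m=C_m\cdot x_{Z_m}(t,\xi).\tag{3.4}$$
This is the general solution of a cascade (3.1), for which $M_{m',m}$ is a constant multiple of $C_{m'}B_{Z_{m'},Z_m}C_m^{-1}$. By (3.3), $\theta$ is singular at step $m$ exactly when the cluster changes over $\theta$ at that step. Suppose that the sequence has the following property.

(P) *Over each $\theta$ where $Z_m$ changes only finitely often, it is empty for all large $|m|$.*

Then, again by (3.3), a movable value is open at time $m$ exactly when $Z_m$ has a point over it. The cascade is therefore confining.

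We now show that there are no other confining cascades. Given one, let $\Lambda$ be the $\mathbb C[t]$-module of polynomial vectors $\psi$ such that $M_{0,m_\theta}^{-1}\psi$ is regular at $\theta$ for every $\theta$ open at time 0. These are conditions at finitely many distinct values, so $\Lambda$ is free of rank two. Let $G_0$ be a matrix whose columns form a basis. Near each value open at time 0 we have $G_0=M_{0,m_\theta}K$ with $K(\theta)$ invertible, and $G_0$ is invertible at every other finite value.

If the leading coefficients of the two columns are proportional, we can lower the degree of one column by subtracting a multiple of the other. After finitely many such operations the leading coefficients are independent. Let the column degrees be $k\le l$, and put $e=l-k$.

Define $G_m$ for all $m$ by $G_{m+1}\propto A_mG_m$, choosing the scalar factor so that $G_m$ is polynomial with coprime entries. The leading coefficient of $A_m$ is invertible, and a scalar factor shifts both column degrees equally. Hence each $G_m$ has independent leading coefficients and column degrees that differ by the same $e$. By (R), $G_m=C_mG_{Z_m}$ with $Z_m$ regular, and (3.4) holds with the constant $\xi=G_0^{-1}\cdot x_0$.

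It remains to check (P). If $\theta$ is never singular, all the $G_m(\theta)$ are invertible. If $\theta$ is movable, our choice of $G_0$ makes $G_m(\theta)$ invertible for $m\le m_\theta$. For $m>m_\theta$, $G_m$ equals $M_{m,m_\theta}G_{m_\theta}$ up to a scalar that is finite and nonzero at $\theta$. So $Z_m$ has a point over $\theta$ only while $\theta$ is open, and (P) follows from confinement.

**Result 2.** *A cascade (3.1) is confining if and only if its general solution is (3.4), for some $e\ge0$ and some sequence of regular clusters with property (P). Its matrices are $A_m=C_{m+1}B_{Z_{m+1},Z_m}C_m^{-1}$, up to constant factors, and the degree of the coupling at step $m$ is $\frac12|Z_m\triangle Z_{m+1}|$.*

The couplings linear in $y$, including all the nongeneric ones mentioned in [4], are thus those in which two points change at each step. Chains of length greater than one account for multiple and nested singularities. In geometric terms, $(t,\xi)$ are coordinates on the Hirzebruch surface $\mathbb F_e$, and $x_Z$ results from the elementary transformations centred at the points of $Z$.

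When there is no fixed value, $e$ is determined by the system (3.1). Indeed, in any representation (3.4) with property (P), the columns of $C_0G_{Z_0}$ form a basis of $\Lambda$. So $k+l$ is the codimension of $\Lambda$ and $k$ is the least degree of its nonzero elements.

Regular clusters are plentiful. By Rolle's theorem, a nonzero $P(t)\exp t+Q(t)$ with $\deg P<k$ and $\deg Q<l$ has fewer than $k+l$ real zeros. Hence any $k+l$ of the points
$$p_j=(t_j,\exp t_j),\qquad t_j\ \text{real and distinct},\tag{3.5}$$
form a regular cluster.

## 4. The Gambier mapping in closed form.

We turn to
$$x_{m+1}=\frac{d_my_mx_m+\sigma_m}{1-a_mx_m},\qquad d_m\ne0,\tag{4.1}$$
where $y$ obeys any nondegenerate homographic mapping and $\sigma$ may depend on $m$. Step $m$ has two singular values: the pole $t_m$ of $y_m$, and the value $t_m^*$ at which $y_m=-a_m\sigma_m/d_m$. As in [2], we assume that no solution $y$ becomes infinite twice, so the $t_m$ are distinct. (Coincidences are covered by Result 2.)

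The first condition of [2], that $y=\infty$ occur $N$ steps after $y=-a\sigma/d$, now reads $t_m^*=t_{m+N}$. It is enough to take $N\ge1$, because reversing time and replacing $x$ by $1/x$ preserves the form (4.1), exchanges $a$ with $\sigma$, and changes the sign of $N$.

The value $t_j$ is singular only at the steps $j-N$ and $j$, where it is a simple zero of the determinant. If the mapping confines, Result 2 therefore gives one point $p_j=(t_j,w_j)$ over each $t_j$, and
$$Z_m=(p_m,\dots,p_{m+N-1}).$$
Put $\delta_m=t_{m+N}-t_m$, $\pi_m=\pi_{Z_m}$ and
$$\tau_m=[p_m,\dots,p_{m+N-1}],\qquad \tau_m^+=[p_{m-1},\dots,p_{m+N}],\qquad \tau_m^-=[p_{m+2},\dots,p_{m+N-1}],$$
$$\eta_m=(t_m-t_{m-1})\,[p_{m-1},p_{m+1},\dots,p_{m+N-1}],$$
with $\tau_m^-=0$ when $e=N$. The analogues of $E$ and $F$ are
$$E_m=(t-t_m)\,[p_{m+1},\dots,p_{m+N-1},*],\qquad F_m=[p_{m-1},\dots,p_{m+N-1},*].$$

Since $E_m$, $F_m$ and $F_{m+1}$ vanish on $Z_m$, identity (2.5) gives
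$$\{E_m,F_m\}=\tau_m\eta_m\pi_m,\qquad \{E_m,F_{m+1}\}=\delta_m\tau_m\tau_{m+1}\pi_m,\qquad \{F_m,F_{m+1}\}=\tau_m\tau_m^+\pi_m .$$
Applied to the cluster $(p_{m+2},\dots,p_{m+N-1})$, it gives $\{E_m,E_{m+1}\}=\tau_m^-\tau_{m+1}\pi_m$. From (2.3) we then obtain
$$\eta_mF_{m+1}=\delta_m\tau_{m+1}F_m-\tau_m^+E_m,\qquad \delta_m\tau_mE_{m+1}=\eta_{m+1}\frac{t-t_{m+N}}{t-t_m}E_m+\tau_m^-F_{m+1}.$$
If no $\tau_m$ or $\eta_m$ vanishes, these relations say that
$$x_m=(t-t_m)\,\frac{[p_{m+1},\dots,p_{m+N-1},*]}{[p_{m-1},\dots,p_{m+N-1},*]}\tag{4.2}$$
satisfies (4.1) with
$$a_m=\frac{\tau_m^+}{\delta_m\tau_{m+1}},\qquad \sigma_m=\frac{\tau_m^-}{\delta_m\tau_m},\qquad d_my_m=\frac{\eta_m\eta_{m+1}}{\delta_m^2\tau_m\tau_{m+1}}\,\frac{t-t_{m+N}}{t-t_m}-a_m\sigma_m .\tag{4.3}$$
Since (4.2) is of the form (3.4), this mapping confines.

Conversely, take a confining mapping (4.1), and let $g_{1,m},g_{2,m}$ be the rows of its matrix $G_m$. By (3.2) we have, up to a common constant,
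$$g_{1,m+1}=d_my_m\,g_{1,m}+\sigma_mg_{2,m},\qquad g_{2,m+1}=g_{2,m}-a_mg_{1,m}.$$
The first relation shows that $t-t_m$ divides $g_{1,m}$. The quotient lies in $V_N$ and vanishes at $p_{m+1},\dots,p_{m+N-1}$, so $g_{1,m}$ is proportional to $E_m$. The second shows that $g_{2,m+1}$ vanishes on $Z_m$ and at $p_{m+N}$. Now $E_m,F_{m+1}$ is a basis of the elements of $V_{N+2}$ vanishing on $Z_m$, and $E_m(p_{m+N})=\delta_m\tau_{m+1}\ne0$. Hence $g_{2,m+1}$ is proportional to $F_{m+1}$. Finally, the independence of the rows of $G_m$ gives $\eta_m\neq0$.

**Result 3.** *For every $N\ge1$, the mappings (4.1) with distinct $t_m$ that confine in $N$ steps are, up to a rescaling of each $x_m$, exactly the mappings (4.3). Here $e\in\{N,N-2,\dots\}$, $e\ge 0$, and the points $p_m$ are arbitrary subject to $\tau_m\eta_m\ne0$. The general solution is (4.2).*

The points (3.5) show that all $\lfloor N/2\rfloor+1$ values of $e$ occur. The value $e=N$ gives $\sigma=0$. If no $\sigma_m$ vanishes, the variable $x_m/\sigma_{m-1}$ has $\sigma=1$. To reach the normalisation (1.2), one fixes $d_m$ by asking that $y_m=-1$ at $t=t_{m+1}$, and eliminates $t$ between $y_m$ and $y_{m+1}$. If instead $y_m$ vanishes at $t_{m+1}$, as it does for $N=1$, one gets the variant $\bar y=b+c/y$ of [2].

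It was shown in [4] that $n=N$ at the continuous limit, and the agreement of the remaining conditions was checked in [5] for the first few $N$. We can now settle this for all $N$. Work in a domain where $w$ is holomorphic and $W_N\ne0$, and take $t_m=s=s_0+m\epsilon$ and $w_m=w(t_m)$. Outside this domain the points may be continued generically.

A determinant of $r$ points of the curve, divided by the Vandermonde determinant of their abscissae, is a symmetric holomorphic function equal to $W_r$ on the diagonal. It is therefore $W_r(\hat s)+O(\epsilon^2)$, where $\hat s$ is the mean abscissa. In particular,
$$\frac{\eta_m}{\delta_m\tau_m}=1-\frac{\epsilon}{N}\frac{W_N'}{W_N}+O(\epsilon^2).$$
Multiply $x$ by $N!\,(N-1)!\,\epsilon^{2N-1}$. Up to terms $O(\epsilon^2)$, the coefficients (4.3) become
$$a=\epsilon(N+1)\frac{W_{N+2}}{W_N},\qquad \sigma=\epsilon(N-1)\frac{W_{N-2}}{W_N},\qquad dy=1+\epsilon\Big(\frac N{s-t}-\frac2N\frac{W_N'}{W_N}\Big).$$
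The limit is (2.6) with $n=N$, and the rescaled solution (4.2) tends to $E/F$. By Result 1, *every Gambier equation with the Painlevé property is, locally and away from isolated points, a limit of mappings that confine in $n$ steps.*

## 5. A discussion of singularity patterns and degrees.

In [2,4,5] all the singularities of a mapping have the same length. Result 2 shows that this is not necessary. Consider (4.1) with the $t_m$ distinct and the $t_m^*$ distinct. A value that is singular at a single step cannot be confined. Confinement therefore requires
$$t_m^*=t_{m+N_m},\qquad\text{where } m\mapsto m+N_m \text{ is a permutation of }\mathbb Z\text{ and }N_m\neq0 .\tag{5.1}$$

*Every bounded sequence $N_m$ satisfying (5.1) is realised by a confining mapping (4.1).* To see this, take the points (3.5), and put $p_{m+N_m}$ in $Z_i$ for $\min(m,m+N_m)<i\le\max(m,m+N_m)$. Then $Z_m\triangle Z_{m+1}=\{p_m,p_{m+N_m}\}$, so $|Z_m|$ has constant parity. Choose $e\in\{0,1\}$ accordingly. Result 2 gives a confining cascade with linear coupling, and it remains to bring it to the form (4.1).

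The cluster $Z'=Z_m\triangle\{p_{m-1},p_m\}$ is regular. By (3.3), $B_{Z',Z_m}=tI-T$, where the constant matrix $T$ has the distinct eigenvalues $t_m$ and $t_{m-1}$. Now $Z'$ agrees with $Z_{m+1}$ over $t_m$ and with $Z_{m-1}$ over $t_{m-1}$. Hence, for $C_m=I$, the eigenvectors of $T$ span the kernel of $A_m(t_m)$ and the image of $A_{m-1}(t_{m-1})$. These two lines are thus distinct, and we choose $C_m$ to send them to $x_m=0$ and $x_m=\infty$ respectively. Then only the upper left entry of $A_m(t_m)$ is nonzero. Since $t_m$ is a simple zero of $\det A_m$, the lower right entry is a nonzero multiple of $t-t_m$. Dividing by it gives (4.1).

For instance, the lengths may alternate between $3$ and $1$. They may also alternate between $5$ and $-1$. In that case the two kinds of pattern found in [2], which exclude each other when the length is constant, coexist in one mapping.

The integer $n$ has a counterpart here. The number of $m$ with $m<i\le m+N_m$, minus the number with $m+N_m<i\le m$, does not depend on $i$, because exactly one arrow $m\to m+N_m$ starts and one ends at each site. Summing over a long interval of $i$ shows that this integer is the mean value of $N_m$. Thus *the mean length of the patterns is always an integer*. This counting argument is the average theorem for juggling sequences [16].

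Our description also gives the degrees. By (3.3), the degree of $x_{m'}$ as a function of $y_m$, for generic $x_m$, is
$$\deg_{y_m}x_{m'}=\tfrac12\,|Z_m\triangle Z_{m'}| .\tag{5.2}$$
This formula applies to every cascade, confining or not: the construction of section 3 started from $G_0=I$ always gives a representation (3.4), though in general without (P). For the mappings of Result 3 the degree is $\min(|m'-m|,N)$. The linear growth found in [6,7] is thus the generic behaviour, and confinement stops it exactly at $N$. Bounded growth had been observed before for confining Gambier mappings, see for instance [17].

If the lengths are unbounded, intermediate growth appears. Let $D_0=0$, $D_1=1$ and $D_{m+1}-D_m\in\{0,1\}$, with infinitely many zero increments. Take $e=0$ and $Z_0=\emptyset$. When $D_m$ increases, add two new points (3.5). Otherwise replace an oldest point by a new one. Do the same for negative $m$ with other points. Every point eventually leaves, so the cascade is confining, with linear coupling, and by (5.2) the degree of $x_m$ in $y_0$ is $D_m$.

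A confining Gambier mapping can therefore have degrees growing like $\log m$ or $\sqrt m$. This contrasts with the mappings that have a space of initial conditions in the sense of [9], whose growth is bounded, quadratic or exponential.

## 6. Conclusion.

We have classified the confining cascades of two homographic mappings, for couplings of any degree. Each singularity in progress is an interpolation node, created when a degree of freedom is lost and removed when it is recovered. For the Gambier mapping the nodes form a sliding window of $N$ points, which gives the coefficients (4.3) and the solution (4.2) for every $N$. When the nodes merge along a curve one obtains all the Gambier equations with the Painlevé property. Cascades of three or more mappings [7] are not covered by our argument, since their singular values become hypersurfaces in a space of several integration constants.
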